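# Exact Scaling Laws of the Fermi Surface Nesting Exponent for the Fermionic Dicke Transition in a Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fermi surface nesting is expected to enhance superradiance, but it is hard to identify in a trapped gas. It has been proposed to detect it through the exponent $\varkappa$ of the Dicke threshold against atom number, which was extrapolated numerically to diverge in weak traps. Here we derive the asymptotic laws of $\varkappa$, keeping the quantized motion along the cavity and all bands of the pumping lattice. If only the trap frequency $\omega_z$ along the cavity is lowered, the peak of $\varkappa$ grows as $(E_R/\omega_z)^{1/3}$ at any lattice depth. For decoupled tubes in an isotropic trap it grows only as $\frac29\ln(E_R/\omega_z)$. One integral gives the line shape, including its cutoff by temperature and tunnelling. At finite lattice depth, $\varkappa$ stays finite when both trap frequencies vanish. Without a lattice it reaches, but never exceeds, $3/2$. Finally, the exponent at large atom number is $1/2$, rather than the single-band value $1/3$.

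***Introduction*** — The Dicke transition of a quantum gas in a cavity was first realized with bosons [1]. For fermions, Pauli blocking should suppress the transition and Fermi surface nesting should enhance it [2]. The suppression was observed through the scaling of the threshold with atom number $N$ [3]. Recently Orsi *et al.* observed an enhancement by Fermi pressure, and predicted superlinear scaling within the local density approximation [4]. They stress that this effect differs from nesting, which is absent in their data. Related calculations in two dimensions are given in Ref. [5].

Chen and Chen [6] proposed a way to see nesting in a trap. The pumping lattice and the trap together localize the atoms into tubes, and the threshold falls as $N^{-\varkappa}$ with $\varkappa\approx4/3$ near the nesting filling. Their numerics suggested that $\varkappa$ grows at least as a power of the inverse trap frequency. Their effective theory gives a kink at zero trap frequency, but no rate of divergence.

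In this Letter we determine that rate. We show that a power law, a logarithm and saturation all occur, and we find when each applies. We also obtain the line shapes and the constants. Complete derivations are in the Supplementary Material.

Several ingredients come from elsewhere. Sedrakyan, Mishchenko and Raikh found that a weak magnetic field rounds the two-dimensional Kohn anomaly into the product ${\rm Ai}\,{\rm Bi}$ of Airy functions [7], and the same function appears here. The Peierls logarithm, and its cutoff by imperfect nesting at the scale $t^2/E_F$, are familiar from quasi-one-dimensional conductors [8]. The Laplace-transform and thermal-averaging methods are standard [9].

***Model*** — We use the model of Ref. [6], with $\hbar=k_B=1$. Spinless fermions move in two dimensions with

$$
\hat H_0=\hat h_x+\frac{p_z^2}{2m}+\frac{m\omega_z^2z^2}{2},\qquad 
\hat h_x=\frac{p_x^2}{2m}+V_P\cos^2k_0x+\frac{m\omega_x^2x^2}{2}. \tag{1}
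$$

They couple to the cavity field through $\eta_0\hat O(\hat a+\hat a^\dagger)$, where $\hat O=\cos k_0x\cos k_0z$ and $\eta_0^2=U_0V_P$. The recoil energy is $E_R=k_0^2/2m$ and the lattice spacing is $d=\pi/k_0$. We write $\lambda=E_R/\omega_z$.

***Mean Field Theory*** — For shifted detuning $\Delta_c'<0$ and cavity decay rate $\kappa$, the normal state becomes unstable at [2,6]

$$
\frac{4\eta_0^2|\Delta_c'|}{\Delta_c'^2+\kappa^2}=\frac1\chi,\qquad
\chi=\frac12\sum_{n,n'}|O_{nn'}|^2\,\frac{f(E_n)-f(E_{n'})}{E_{n'}-E_n}. \tag{2}
$$

Here $f$ is the Fermi function with chemical potential $\mu$, and degenerate terms are defined by continuity. The exponent of the critical coupling is

$$
\varkappa=\Big(\frac{\partial\ln\chi}{\partial\ln N}\Big)_{T,V_P}=\frac{N}{\partial_\mu N}\,\frac{\partial_\mu\chi}{\chi}. \tag{3}
$$

It can be measured by scanning the detuning at fixed lattice depth. For decoupled tubes $\chi$ does not depend on $V_P$, so $\varkappa$ is also $-d\ln|V_P^{\rm cr}|/d\ln N$ at fixed $\Delta_c'$.

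At $T=0$, $\chi$ is a staircase in $\mu$, and its slope requires smoothing. The function $\chi$ at temperature $T$ is exactly this staircase averaged with the weight $-\partial_Ef$. In the power law and the logarithmic law below we assume

$$
T\ge\omega_z\ln^2\lambda,\qquad T/E_R\to0,\qquad\lambda\to\infty. \tag{4}
$$

The quantum width of the nesting peak will be

$$
\Gamma=(E_R\omega_z^2/16)^{1/3}.
$$

Condition (4) allows $T\ll\Gamma$, which describes the ground state with its shell steps averaged out. We set $G=\max(\Gamma,T)$ and $w_0(s)=\pi Ts/\sinh\pi Ts$.

***Nesting Channels and Localization*** — Let $\varepsilon_a$ be the levels of $\hat h_x$, whether localized or extended. Each ordered pair $(a,b)$ is a scattering channel, with

$$
W_{ab}=|\langle a|\cos k_0x|b\rangle|^2,\qquad r_{ab}=\frac{\varepsilon_b-\varepsilon_a}{E_R},
$$

$$
\mu_{ab}=\frac{\varepsilon_a+\varepsilon_b}{2}+\frac{E_R}{4}(1+r_{ab}^2),\qquad
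E_{ab}(v)=\mu_{ab}-\frac{E_R}{4}(v-r_{ab})^2 . \tag{5}
$$

For $|r_{ab}|<1$, the Fermi momenta of the two levels at $z=0$ add up to $k_0$ when $\mu=\mu_{ab}$. This is the nesting condition.

Complete localization gives the *tube model* of Ref. [6]:

$$
\varepsilon_j=\zeta j^2,\qquad W_{jj'}=\delta_{jj'},\qquad \zeta=m\omega_x^2d^2/2 .
$$

For a deep red-detuned lattice ($V_P<0$), let $u=|V_P|/E_R$, let $t$ be the hopping, and put $t'=t^2/E_R$.

***Scaling of the Critical Pumping Strength*** — We state the three laws in turn.

**1. Power law.** *Fix $\omega_x$ and any $V_P$, with no $|r_{ab}|$ exactly equal to 1. Under (4), uniformly for $\mu$ in a compact window above $\varepsilon_0$,*

$$
\varkappa=\frac{\bar e}{4X\sqrt{\pi E_R}}\sum_{ab}W_{ab}\,\Phi_{ab}(\mu-\mu_{ab})+o\big(\sqrt{E_R/G}\big), \tag{6}
$$

$$
\Phi_{ab}(\delta)=\int_0^\infty\frac{ds}{\sqrt s}\,w_0(s)\sin\Big(\frac{\Gamma_{ab}^3s^3}{12}-\delta s+\frac\pi4\Big),\qquad
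\Gamma_{ab}=(1-r_{ab}^2)^{2/3}\Gamma .
$$

*The sum in (6) is over the finitely many channels with $|r_{ab}|<1$ and $|\mu-\mu_{ab}|<E_R$. The prefactor contains $\bar e=N/\partial_\mu N$, which is of order $E_R$, and*

$$
X=\frac18\sum_{{\rm all}\ a,b}W_{ab}\int_{-1}^1dv\,\theta\big(\mu-E_{ab}(v)\big).
$$

*Suppose the interior of the window contains some $\mu_{ab}$ with $W_{ab}>0$ and $|r_{ab}|<1$. Then $\max\varkappa$ lies between two positive constants times $\sqrt{E_R/G}$.*

For $T\ll\Gamma$, a known integral [10] gives

$$
\Phi_{ab}=2\pi^{3/2}\Gamma_{ab}^{-1/2}\,{\rm Ai}(-\delta/\Gamma_{ab})\,{\rm Bi}(-\delta/\Gamma_{ab}),
$$

and the peak grows as $(E_R/\omega_z)^{1/3}$. This establishes the divergence anticipated in Ref. [6] and fixes its exponent. It also holds at $V_P=0$, so it comes from resolving the transverse levels and does not require localization.

**2. Logarithmic law.** *Assume (4) and one of the following:*

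*(a) the tube model with $\omega_x/\omega_z$ bounded, where $t=0$;*

*(b) the full Hamiltonian (1) with $V_P<0$ and $u\to\infty$, the limit $\omega_x\to0$ being taken first.*

*Measure $\mu$ from the bottom tube level in (a), and from the centre of the lowest band in (b). Put*

$$
\delta=\mu-E_R/4-2t',\qquad \Omega=\max(\Gamma,T,t').
$$

*Then for $\delta=O(\Omega)$, and for arbitrary ratios of $\Gamma$, $T$ and $t'$,*

$$
\boxed{\;\varkappa=\frac13\int_0^\infty\frac{ds}{s}\Big[\cos\Big(\frac{\Gamma^3s^3}{12}-\delta s\Big)\,J_0(2t's)\,\frac{\pi Ts}{\sinh\pi Ts}-\cos E_Rs\Big]+o(1).\;} \tag{7}
$$

*Throughout $|\delta|\le E_R/8$,*

$$
\varkappa=\frac13\ln\frac{E_R}{\max(\Omega,|\delta|)}+O(1). \tag{8}
$$

When one of the three scales dominates, Eq. (7) at $\delta=0$ gives the following values, up to $o(1)$. Here $\gamma_E$ is Euler's constant.

| Dominant scale | $\varkappa$ at nesting |
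|---|---|
| trap, $\Gamma$ | $\frac29\ln\big(\sqrt{192}\,e^{\gamma_E}E_R/\omega_z\big)$ |
| temperature, $T$ | $\frac13\ln\big(2e^{\gamma_E}E_R/\pi T\big)$ |
| tunnelling, $t'$ | $\frac23\ln(E_R/t)\simeq\frac43\sqrt u$ |

In an isotropic trap, therefore, even perfect localization gives no power law. Halving the trap frequency raises $\varkappa$ by only $\frac29\ln2\approx0.15$.

**3. Saturation.** *Let $\omega_x,\omega_z\to0$ at fixed $T$ and $V_P$, and then let $T\to0$.*

*(i) For every $V_P$, $\varkappa$ tends to a finite continuous function of $\mu$ above the bottom of the spectrum.*

*(ii) If the lattice is omitted from $\hat H_0$, then with $y=2\mu/E_R$,*

$$
\varkappa=\frac32\,\frac{1+\sqrt{1-y}}{1+2\sqrt{1-y}}\quad(y\le1),\qquad
\varkappa=\frac{3y}{6y-4}\quad(y\ge1). \tag{9}
$$

*The maximum is $3/2$, and $\varkappa\le3/2$ also holds at every $T>0$.*

*(iii) For every $V_P$, $\chi\simeq\sqrt{N/(32\,\omega_x\omega_z)}$ as $\mu\to\infty$.*

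By (i), weakening both traps cannot make $\varkappa$ diverge at a finite lattice depth. By (iii), the $N^{-1/3}$ law of Ref. [6] is an intermediate single-band regime, followed by $N^{-1/2}$.

By (ii), Fermi pressure alone can produce $\varkappa=4/3$ in a weak two-dimensional trap, but cannot produce $\varkappa>3/2$. Taken as estimates, the entries of the table exceed $3/2$ for $T\lesssim0.013E_R$, $t\lesssim0.1E_R$ and $\omega_z\lesssim E_R/35$.

***Conclusion*** — The nesting exponent grows with the power $1/3$ when the transverse levels are resolved, and logarithmically when they are not. Finite tunnelling makes it saturate. A test of nesting is to observe $\varkappa>3/2$ together with the logarithmic growth in Eq. (7).

These results concern the linear mean-field threshold of noninteracting atoms. We have not treated the unsmoothed zero-temperature staircase. Nor have we treated the additional factor $(1+\partial\ln\chi/\partial\ln|V_P|)^{-1}$ that enters the slope when the lattice depth itself is scanned.

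---

# Supplementary Material

In Sections I–V we set $\omega_z=1$, so that $E_R=\lambda$. The energy origin is such that $\varepsilon_a\ge-\lambda$ and $|\mu|\le C\lambda$. Positive constants $C,c$ are independent of $\lambda$, $T$ and $\mu$ in the window. Primes on $\chi$ and $N$ denote $\partial_\mu$.

## I. Calculation of the susceptibility

Let $w(\beta)=\pi\beta T/\sin\pi\beta T$. On any vertical line with $0<{\rm Re}\,\beta<1/T$,

$$
f(E)=\int\frac{d\beta}{2\pi i}\,e^{\beta(\mu-E)}\frac{w}{\beta}.
$$

Inserting this in Eq. (2) gives

$$
\chi=\int\frac{d\beta}{2\pi i}\,e^{\beta\mu}\,\frac{wK}{\beta},\qquad
K(\beta)=\frac12\int_0^\beta d\tau\,{\rm Tr}\big[e^{-(\beta-\tau)\hat H_0}\hat Oe^{-\tau\hat H_0}\hat O\big]. \tag{S1}
$$

Let $Z(\beta)={\rm Tr}\,e^{-\beta\hat H_0}$. Since $\|\hat O\|\le1$, we have

$$
|K(\beta)|\le\tfrac12|\beta|\,Z({\rm Re}\,\beta). \tag{S2}
$$

The thermal state of the $z$ oscillator is Gaussian, with

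$$
k_0^2\langle z(\tau)z(0)\rangle=\lambda\,\frac{\cosh(\beta/2-\tau)}{\sinh(\beta/2)}.
$$

Substituting $\tau=\beta(1+v)/2$ and writing $p=\beta/[2\sinh(\beta/2)]$, we obtain exactly

$$
K=\frac p4\sum_{ab}W_{ab}(I_{ab}+\tilde I_{ab}),\qquad
I_{ab}=\frac12\int_{-1}^1dv\,e^{-\beta(\varepsilon_a+\varepsilon_b+\lambda r_{ab}v)/2-\lambda g}, \tag{S3}
$$

$$
g(\beta,v)=\frac{\cosh(\beta/2)-\cosh(\beta v/2)}{\sinh(\beta/2)}=\frac{\beta(1-v^2)}4-\frac{\beta^3(1-v^2)^2}{192}+O(\beta^5).
$$

The term $\tilde I_{ab}$ is obtained by replacing $-\lambda g$ with $\lambda g-2\lambda\coth(\beta/2)$.

Now take $\beta=1/\lambda+is$. By conjugation symmetry we need only $s\ge0$. On this line $w=w_0[1+O(T/\lambda)]$. Both $|w|$ and its total variation beyond $s$ are at most $Ce^{-Ts}$.

Three contributions can be discarded. We measure them relative to $Z(1/\lambda)/\lambda$ for $\chi$, and to $Z(1/\lambda)/\lambda^2$ for $\chi'$. The notation $O(\lambda^{-\infty})$ means smaller than every power.

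1. For any fixed small $s_0$, the range $s>s_0$ contributes $O(\lambda^{-\infty})$, by (S2) and (4).

2. For $s\le s_0$ we have $|e^{\lambda g}|\le C$ and $\lambda\,{\rm Re}\coth(\beta/2)\ge c/|\beta|^2$. Moreover,
$$
|w|\,e^{-c/|\beta|^2}\le C\exp(-c'T^{2/3})=O(\lambda^{-\infty}). \tag{S4}
$$
Thus $\tilde I$ is negligible.

3. Consider channels with $\min(\varepsilon_a,\varepsilon_b)>\mu+\lambda$. The quotient in Eq. (2) is at most $T^{-1}e^{-(\min(E_n,E_{n'})-\mu)/T}$, and its $\mu$ derivative is at most $1/T$ times this bound. These channels therefore contribute $O[(\lambda/T)^2e^{-\lambda/T}]$.

## II. Estimates for one channel

We use van der Corput's lemma [11]. If $|\phi^{(n)}|\ge R$ on an interval, with $\phi'$ monotone when $n=1$, then

$$
\Big|\int a\,e^{i\phi}\Big|\le C_nR^{-1/n}\big(\sup|a|+{\rm Var}\,a\big).
$$

In this section we drop the channel indices and put $\delta=\mu-\mu_{ab}$. Define

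$$
I^{\rm cl}=\frac12\int_{-1}^1dv\,e^{-\beta E(v)}.
$$

The expansion of $g$ gives $I=I^{\rm cl}+O(\lambda|\beta|^3)$ whenever $\lambda|\beta|^3$ is bounded. For all $s\le s_0$ it gives

$$
e^{\beta\mu}I=\frac{e^{i\delta s}}2\int_{-1}^1dv\,e^{(\mu-E(v))/\lambda}\,B(s,v)\,e^{i\lambda s[(v-r)^2/4-s^2q(s,v)]}.
$$

Here $q$ is real analytic, even in $s$, and $q(0,v)=(1-v^2)^2/192$. The factor $B=1+O(|\beta|^2)$ has uniformly bounded derivatives. Since $E(v)$ is concave and bounded below by $-\lambda$, the amplitude has uniformly bounded variation.

For small $s_0$, the lemma with $n=2$ and with $n=1$ gives, respectively,

$$
|I|\le C(1+\lambda s)^{-1/2}\quad\text{for all }r,\qquad
|I|\le C(1+\lambda s)^{-1}\quad\text{for }|r|\ge1+c. \tag{S5}
$$

For $|r|\le1-c$ there is one nondegenerate stationary point, at $v=r+O(s^2)$, away from the endpoints. Stationary phase gives, for $\lambda s\ge1$,

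$$
e^{\beta\mu}I=\sqrt{\frac{\pi}{\lambda s}}\;e^{i\pi/4+\delta/\lambda}A(s)\,e^{i[\delta s-\lambda\psi(s)]}+O\Big(\frac1{\lambda s}\Big). \tag{S6}
$$

Here $A=1+O(|\beta|^2)$ has bounded derivative, and $\psi=(1-r^2)^2s^3/192+O(s^5)$ is analytic. The same estimates hold for $I^{\rm cl}$ at all $s$, with $A=1$ and $\psi=0$.

Choose $s_0$ so small that $\psi'''\ge c$. For $\alpha=\frac12$ or $1$, and $L\ge1$, we then have, uniformly in $\delta$,

$$
\Big|\int_{L/G}^{s_0}\frac{ds}{s^\alpha}\,Apw\,e^{i(\delta s-\lambda\psi)}\Big|\le CG^{\alpha-1}L^{-\alpha}. \tag{S7}
$$

If $G=\Gamma$, this is the lemma with $n=3$. If $G=T$, it follows from $|w|\le Ce^{-Ts}$. The same bound holds on $[L/G,\infty)$ with amplitude $w_0$ and the purely cubic phase.

On the remaining range $s\le L/G$, at fixed $L$, the inequality $\lambda\le16G^3$ gives

$$
Apw\,e^{-i\lambda\psi}=w_0\,e^{-i\Gamma_{ab}^3s^3/12}\,\big[1+O_L(T/\lambda+G^{-2})\big]. \tag{S8}
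$$

## III. Derivation of the power law

After Section I, each remaining channel has at least one index in a fixed finite set. Their total weight is finite because $\sum_bW_{ab}\le1$. The spectrum is discrete, so all their $|r_{ab}|$ stay a fixed distance from 1. Only finitely many have $|r_{ab}|<1$.

Rescale $\beta$ by $\lambda$ in (S1). By (S5), the integrand is dominated by $C|\lambda\beta|^{-3/2}$. Dominated convergence replaces $pwI$ with $I^{\rm cl}$ and gives $\chi\to X$, uniformly in $\mu$. Since $E_{ab}(-1)=\varepsilon_a$, $X$ is bounded below on any compact window above $\varepsilon_0$.

The functions $f$ and $\partial_Ef$ change by a factor $e^{O(1/T)}$ over one oscillator level. Hence

$$
N'=[1+O(1/T)]\sum_af(\varepsilon_a),\qquad
N=[1+O(1/T)]\sum_a\int_{\varepsilon_a}^\infty f\,dE. \tag{S9}
$$

So $\bar e$ lies between two positive constants times $\lambda$.

A channel contributes to $\chi'$ the amount

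$$
\frac{W}{4\pi}\,{\rm Re}\int_0^{s_0}ds\,e^{\beta\mu}pwI .
$$

The range $s<1/\lambda$, the channels with $|r|>1$, and the remainder in (S6) together contribute

$$
O\big(\lambda^{-1}\ln(\lambda/T)\big)=o\big((\lambda G)^{-1/2}\big).
$$

In the main term of (S6), use (S7) with $\alpha=\frac12$ and (S8). Letting first $\lambda\to\infty$ and then $L\to\infty$ yields

$$
\frac{W}{4\sqrt{\pi\lambda}}\big[e^{\delta/\lambda}\Phi(\delta)+o(G^{-1/2})\big].
$$

If $|\delta|\le\sqrt{G\lambda}$, the exponential tends to 1. Otherwise $|\delta|/G\to\infty$, and $\Phi=o(G^{-1/2})$ by the Riemann–Lebesgue lemma on $[0,L/G]$ together with (S7). This proves Eq. (6).

The bound $|\Phi|\le CG^{-1/2}$ follows from (S7) with $L=1$. It gives the upper bound on $\max\varkappa$.

For the lower bound, take $\delta=-RG$ and rescale $s$ by $|\delta|$. The phase is then increasing, so the lemma with $n=1$ controls the tail uniformly. As $R\to\infty$,

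$$
\sqrt{|\delta|}\,\Phi\to\int_0^\infty y^{-1/2}\sin(y+\pi/4)\,dy=\sqrt\pi .
$$

For one large fixed $R$, all channels with the chosen value of $\mu_{ab}$ thus contribute positively, at order $G^{-1/2}$. The other channels contribute $o(G^{-1/2})$. ∎

## IV. The limit $\omega_x\to0$ and the deep lattice

Let $\varepsilon_\nu(k)$ be the Bloch bands, and let $\langle\cdot\rangle_k$ denote the Brillouin zone average. The channels are now the pairs $(\nu,k)\to(\nu',k+k_0)$, with weights $W_{\nu\nu'}(k)$. For $\beta_1,\beta_2>0$ with sum $\beta$,

$$
\sqrt\zeta\,{\rm Tr}\big[e^{-\beta_1\hat h_x}\cos k_0x\;e^{-\beta_2\hat h_x}\cos k_0x\big]\to
\sqrt{\frac\pi\beta}\sum_{\nu\nu'}\big\langle W_{\nu\nu'}e^{-\beta_1\varepsilon_\nu(k)-\beta_2\varepsilon_{\nu'}(k+k_0)}\big\rangle_k . \tag{S10}
$$

To see this, write the trace as a Feynman–Kac integral over loops $jd+x(\tau)$, with $0\le x(0)<d$. Only the trap factor $\exp[-\zeta\int(j+x/d)^2d\tau]$ depends on $j$. Its sum over $j$, multiplied by $\sqrt\zeta$, tends to $\sqrt{\pi/\beta}$ and is at most $\sqrt\zeta+\sqrt{\pi/\beta}$. Dominated convergence gives (S10).

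Vitali's theorem and (S2) extend the convergence of $\sqrt\zeta K$ to complex $\beta$. The factor $w$ then allows us to take the limit in (S1) and in its $\mu$ derivative. The same argument applies to $N$. In effect,

$$
\sum_{ab}\ \longrightarrow\ \sqrt{\frac{\pi}{\zeta\beta}}\sum_{\nu\nu'}\langle\cdot\rangle_k . \tag{S11}
$$

For the tube model, Poisson summation gives

$$
\sum_je^{-\beta\zeta j^2}=\sqrt{\frac{\pi}{\zeta\beta}}\,\sum_{n\in\mathbb Z}e^{-\pi^2n^2/\zeta\beta}.
$$

If $\omega_x/\omega_z$ is bounded, so is $\zeta\lambda$. The terms with $n\ne0$ are then $O(e^{-c/|\beta|^2})$, and (S4) removes them. Thus (S11) also holds in case (a), with one flat band and $W=1$.

We use the following standard facts about Mathieu's equation [12]. Measured from the potential minimum, the lowest band lies at $\lambda\sqrt u\,[1+o(1)]$. Its width is $\lambda e^{-2\sqrt u[1+o(1)]}$, and the gap above it is at least $c\lambda\sqrt u$. The bands satisfy $D(\varepsilon)=2\cos kd$, where the Hill discriminant $D$ is entire of order $1/2$. It has one simple zero $e_j$ in each band.

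*Weights.* The lowest band energy is concave in $u$. Its asymptotics and the Hellmann–Feynman theorem therefore give

$$
\langle\sin^2k_0x\rangle=\frac{1+o(1)}{2\sqrt u},
$$

uniformly in $k$. The two sum rules are

$$
\sum_{\nu}W_{0\nu}=\langle\cos^2k_0x\rangle,\qquad
\sum_\nu W_{0\nu}\,[\varepsilon_\nu(k+k_0)-\varepsilon_0(k)]=\lambda\langle\sin^2k_0x\rangle .
$$

Together with the gap, they imply

$$
\sum_{\nu\ge1}W_{0\nu}=O(1/u),\qquad W_{00}(k)=\bar W+o(u^{-1/2}),\qquad\bar W=1-\frac1{2\sqrt u}. \tag{S12}
$$

*Dispersion.* Take the band centre $e_0$ as the origin, and define $t=1/|D'(e_0)|$. The Hadamard product of $D$ gives

$$
\varepsilon\prod_{j\ge1}(1-\varepsilon/e_j)=-2t\cos kd .
$$

Thus $t$ is asymptotically a quarter of the bandwidth, as a hopping amplitude should be.

The gap and comparison with free bands give $e_j\ge\lambda\max(c\sqrt u,\ j^2-C\sqrt u)$. Hence $S=\sum_{j\ge1}1/e_j=O(u^{-1/4}/\lambda)$. Solving for $\varepsilon$ gives

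$$
\varepsilon=-2t\cos kd\,\big[1+O(St|\cos kd|)\big],
$$

also for complex $|\cos kd|\le3$. By Eq. (5), the nesting energy $\mu_k$ of the intraband channel is

$$
\mu_k=\lambda/4+4t'\,[\cos^2kd+o(1)], \tag{S13}
$$

and $r=O(t/\lambda)$. By Cauchy's estimates, the error in (S13) is also $o(1)$ after taking any fixed number of derivatives in $kd$.

## V. Derivation of the logarithmic law

Put $\delta_k=\mu-\mu_k$ and $M=\max(\Omega,|\delta|)$. For $|\delta|\le\lambda/8$ we eventually have $|\delta_k|\le\lambda/6$.

*Step 1: the slope of one channel.* By (S1), (S3) and (S11), an intraband channel contributes $W_{00}\mathcal L_k$ to $4\sqrt{\zeta\lambda}\,\chi'$, where

$$
\mathcal L_k=\frac1\pi\,{\rm Re}\int_0^{s_0}ds\,\sqrt{\frac{\pi\lambda}{\beta}}\;e^{\beta\mu}pwI .
$$

Replacing $pwI$ by $I^{\rm cl}$ and $s_0$ by $\infty$ gives an elementary inverse Laplace transform. For $\delta_k\ne0$,

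$$
\mathcal L_k^{\rm cl}=\int_{-1}^1\frac{dv}{[(v-r)^2+4\delta_k/\lambda]_+^{1/2}}
=\ln\frac\lambda{|\delta_k|}+\sum_\pm\ln\frac{1\pm r+\sqrt{(1\pm r)^2+4\delta_k/\lambda}}2 , \tag{S14}
$$

where the integrand is zero if the bracket is negative.

To compare $\mathcal L_k$ with $\mathcal L_k^{\rm cl}$, split the integrals into three ranges.

- On $s<L/\lambda$, the two integrals differ by $o(1)$ at fixed $L$.
- On $s>L/\lambda$, insert (S6) and $\beta^{-1/2}=(is)^{-1/2}[1+O(1/\lambda s)]$. The remainders integrate to $O(L^{-1/2})$. The main term has the measure $ds/s$.
- In that main term, use (S8) below $L/G$ and (S7) with $\alpha=1$ above it. The errors are $O_L[(T/\lambda+G^{-2})\ln(\lambda/G)]+O(1/L)$. Replacing $\Gamma_{ab}$ by $\Gamma$ costs a further $O(r^2L^3)$.

Taking $L\to\infty$ last, we obtain, uniformly in $\delta_k$,

$$
\mathcal L_k-\mathcal L_k^{\rm cl}=e^{\delta_k/\lambda}\int_0^\infty\frac{ds}s\Big[w_0\cos\Big(\frac{\Gamma^3s^3}{12}-\delta_ks\Big)-\cos\delta_ks\Big]+o(1).
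$$

Define

$$
\Lambda(x)=\int_0^\infty\frac{ds}{s}\Big[w_0\cos\Big(\frac{\Gamma^3s^3}{12}-xs\Big)-\cos\lambda s\Big].
$$

The identity $\int_0^\infty(\cos xs-\cos\lambda s)\,ds/s=\ln(\lambda/|x|)$ and (S14) now give

$$
\mathcal L_k=e^{\delta_k/\lambda}\Lambda(\delta_k)+\rho_k+o(1). \tag{S15}
$$

Here $\rho_k$ is bounded, and tends to zero when $\delta_k/\lambda$ and $r$ do. The case $\delta_k=0$ follows by continuity.

*Step 2: the size of $\Lambda$.* Let $Y=\max(G,|x|)\le\lambda$. The range $s<1/Y$ contributes $\ln(\lambda/Y)+O(1)$. If $|x|>G$, the phase derivative on $[1/Y,1/G]$ is monotone and at least $3|x|/4$ in modulus, so this range contributes $O(1)$. The range $s>1/G$ contributes $O(1)$ by (S7). Hence

$$
\Lambda(x)=\ln\frac{\lambda}{\max(G,|x|)}+O(1). \tag{S16}
$$

*Step 3: the band average.* By (S13), the difference

$$
\langle e^{i\delta_ks}\rangle_k-e^{i\delta s}J_0(2t's)
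$$

is at most $o(1)\,t's$. It is also at most $C(t's)^{-1/2}$, by van der Corput's lemma, because the extrema of $\cos^2kd$ are nondegenerate. Its absolute integral against $ds/s$ is therefore $o(1)$.

So $\langle\Lambda(\delta_k)\rangle_k$ equals the integral in Eq. (7), up to $o(1)$. That integral is $\langle\Lambda(\delta-2t'\cos2kd)\rangle_k$, which by (S16) is $\ln(\lambda/M)+O(1)$.

In case (b), $\ln(\lambda/M)\le\ln(\lambda/t')=O(\sqrt u)$, and $\Lambda$ is bounded below. Thus (S12) lets us replace $W_{00}$ by $\bar W$ at a cost $o(1)$.

Channels with exactly one excited band have $|r|\ge2$. By (S5) and (S12), they contribute $O(1/u)$ to both $\sqrt{\zeta\lambda}\,\chi'$ and $\sqrt{\zeta/\lambda}\,\chi$. Channels with two excited bands were removed in Section I.

*Step 4: the prefactor.* For $\chi$ itself, the intraband integrand is bounded by $C|\beta|^{-3/2}(1+\lambda s)^{-1/2}$. Below $s=1/G$ we have $pwI-I^{\rm cl}=O(G^2|\beta|^2)$. Splitting the integral there shows that the classical replacement has relative error $O(\sqrt{G/\lambda})$. The classical value, per unit weight, is

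$$
4\sqrt\zeta\,\chi^{\rm cl}=\int_{-1}^1dv\,[\mu-E(v)]_+^{1/2}=\frac{\sqrt\lambda}2\big[1+O(\sqrt{M/\lambda})\big].
$$

It stays above $c\sqrt\lambda$ throughout the window.

Summing (S9) over tubes, or integrating it over $x$, gives

$$
\frac N{N'}=\frac{2\mu}{3}\Big[1+O\Big(\frac1T+\frac{T+t}{\lambda}+\sqrt{\frac\zeta\lambda}\Big)\Big]=\frac\lambda6\Big[1+O\Big(\frac1T+\sqrt{\frac M\lambda}\Big)\Big].
$$

Inserting these results in Eq. (3), we find

$$
\varkappa=\tfrac13\langle\mathcal L_k\rangle_k\,\big[1+O(\sqrt{M/\lambda}+1/T)\big]+o(1).
$$

By (4), $T^{-1}\ln\lambda\to0$. The product $\sqrt{M/\lambda}\,\ln(\lambda/M)$ is bounded, and tends to zero for $\delta=O(\Omega)$. With (S15), this proves Eqs. (7) and (8). ∎

The table follows from these integrals, valid up to $o(1)$ as $\epsilon\to0$:

$$
\int_\epsilon^\infty\frac{\cos as^n}{s}\,ds=-\frac{\ln a\epsilon^n+\gamma_E}{n},\qquad
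\int_\epsilon^\infty\frac{w_0}{s}\,ds=-\ln\frac{\pi T\epsilon}2,\qquad
\int_\epsilon^\infty\frac{J_0(as)}s\,ds=-\ln\frac{a\epsilon}2-\gamma_E .
$$

The subdominant scales can be set to zero because the tails are uniformly small, by (S7) or by the decay of $J_0$.

## VI. Derivation of the saturation law

We restore $\omega_z$. For real $\beta$, the weak-trap limit of (S3) follows from (S10) and $\lambda g\to\beta E_R(1-v^2)/4$. The term $\tilde I$ vanishes. As in Section IV, Vitali's theorem lets us take this limit in (S1), now on the line ${\rm Re}\,\beta=1/2T$. The limiting $\chi$ and $N$ are the thermal averages of

$$
\omega_z\sqrt\zeta\,\chi=\frac14\sum_{\nu\nu'}\Big\langle W_{\nu\nu'}\int_{-1}^1dv\,[\mu-E_{\nu\nu'}(k,v)]_+^{1/2}\Big\rangle_k,\qquad
\omega_z\sqrt\zeta\,N=\frac43\sum_\nu\big\langle[\mu-\varepsilon_\nu]_+^{3/2}\big\rangle_k . \tag{S17}
$$

*(i)* The case $V_P=0$ is covered by (ii), so let $V_P\neq0$. All gaps are then open, and the bands are analytic in $k$ [12].

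A channel contributes only if one of its levels lies below $\mu$. In $\chi'$, the $v$ integral is uniformly bounded for $|r|\ge2$. For the finitely many other band pairs it is at most

$$
C\Big[1+\ln^+\frac{E_R}{|\mu-\mu_{\nu\nu'}(k)|}\Big].
$$

We claim that no $\mu_{\nu\nu'}(k)$ is constant. Suppose that it equals $\mu_*$. By Eq. (5), the two levels are $\mu_*-E_R(1\pm r)^2/4$, and $r$ ranges over an interval as $k$ varies. Their quasimomenta differ by $\pi/d$, so

$$
D\big(\mu_*-E_R(1+r)^2/4\big)+D\big(\mu_*-E_R(1-r)^2/4\big)=0 .
$$

By analyticity this holds for all $r$. But both terms tend to $+\infty$ as $r\to\infty$, which is a contradiction.

For a nonconstant analytic periodic function, the set where $|\mu-\mu_{\nu\nu'}(k)|<\epsilon$ has measure at most $C\epsilon^c$, uniformly in $\mu$. The logarithm is therefore uniformly integrable, and $\chi'$ is continuous. Its thermal averages converge as $T\to0$. Since $\chi$ and $N'$ are positive and continuous, (i) follows.

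*(ii)* Without the lattice, the $x$ motion is a second oscillator. The limit of (S3) is

$$
K=\frac{1}{16\beta\omega_x\omega_z}\int_{-1}^1dv\,e^{-\beta E_R(1-v^2)/2}.
$$

Hence, at $T=0$,

$$
8\omega_x\omega_z\chi'=1-\sqrt{(1-y)_+},\qquad N=\frac{\mu^2}{2\omega_x\omega_z}.
$$

Integrating once gives Eq. (9). In particular, the zero-temperature function $\chi_0(E)/E^3$ is nonincreasing.

For $T>0$, write $[F]=\int_0^\infty F(E)(-\partial_Ef)\,dE$. The kernel $-\partial_Ef$ is log-concave. The normalized weight $E^3(-\partial_Ef)/[E^3]$ therefore has a monotone likelihood ratio in $\mu$, so $[\chi_0]/[E^3]$ is nonincreasing in $\mu$. This gives $\chi'/\chi\le3[E^2]/[E^3]$. Since $N/N'=[E^2]/2[E]$, the Cauchy–Schwarz inequality yields

$$
\varkappa\le\frac32\,\frac{[E^2]^2}{[E]\,[E^3]}\le\frac32 .
$$

*(iii)* As $\beta\to0$, the lattice changes the Feynman–Kac weight by a factor $1+O(\beta V_P)$. In the weak-trap limit, therefore,

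$$
K\simeq\frac{1}{8\beta\omega_x\omega_z},\qquad Z\simeq\frac1{\beta^2\omega_x\omega_z}.
$$

By (S17), $\chi$ and $N$ are nondecreasing, and $K$ and $Z$ are their Laplace–Stieltjes transforms. Karamata's theorem [13] says that a transform behaving as $A\beta^{-n}$ corresponds to growth as $A\mu^n/n!$. Thus

$$
\chi\simeq\frac{\mu}{8\omega_x\omega_z},\qquad N\simeq\frac{\mu^2}{2\omega_x\omega_z}.
$$

Eliminating $\mu$ proves (iii). ∎
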